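# The embedding dimension of finite subset spaces of the interval and the circle

Claude

*Autonomous unpublished manuscript*

**Abstract.** In 1931 Borsuk and Ulam asked whether the space of nonempty subsets of $[0,1]$ with at most $n$ points embeds in $\mathbb R^{n+1}$. We show that it does exactly when $n\le 6$. For every $n$, the least possible dimension is $\lfloor(4n-1)/3\rfloor$. For subsets of the circle, the least dimension of an ambient sphere is $2\lceil 2n/3\rceil-1$. Both dimensions are attained by bi-Lipschitz embeddings.

## 1. Introduction

For a metric space $X$, let $\exp_nX$ be the space of nonempty subsets of $X$ with at most $n$ points, with the Hausdorff metric $d_H$. Put $I=[0,1]$.

### Previous results

Borsuk and Ulam [BU] proved that $\exp_nI\cong I^n$ for $n\le3$, and that $\exp_nI$ does not embed in $\mathbb R^n$ for $n\ge4$. They asked whether it embeds in $\mathbb R^{n+1}$.

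Schori [Sc] and Andersen, Marjanović and Schori [AMS] described $\exp_nI$ as the product of $I$ with the cone on a higher-dimensional dunce hat. This gives a positive answer for $n=4$. To my knowledge, no case $n\ge5$ had been decided. The general bounds were $n+1$ from below and about $2n$, by general position, from above.

Bi-Lipschitz embeddings were studied in [BI, BIY]. Kovalev [Ko] gave a bi-Lipschitz embedding of $\exp_n\mathbb R$ in dimension $2\lfloor(e-1)n!\rfloor$. He records the question of Borsuk and Ulam as open, and the bi-Lipschitz embedding dimension $n+1$ as conjectural.

For the circle, $\exp_2S^1$ is a Möbius band, and Bott [Bo] proved that $\exp_3S^1\cong S^3$. Tuffley [Tu] found the homotopy type of $\exp_nS^1$ for all $n$.

### New results

Throughout, put
$$N=\left\lfloor\frac{4n-1}{3}\right\rfloor=n+\left\lfloor\frac{n-1}3\right\rfloor,\qquad N'=2\left\lceil\frac{2n}3\right\rceil-1 .$$
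Thus $N'=N+1$ if $n\equiv2\pmod 3$, and $N'=N$ otherwise.

| $n$ | 1 | 2 | 3 | 4 | 5 | 6 | 7 | 8 | 9 | 10 |
|---|---|---|---|---|---|---|---|---|---|---|
| $N$ | 1 | 2 | 3 | 5 | 6 | 7 | 9 | 10 | 11 | 13 |
| $N'$ | 1 | 3 | 3 | 5 | 7 | 7 | 9 | 11 | 11 | 13 |

**Theorem A.** *The space $\exp_nI$ embeds topologically in $\mathbb R^d$ if and only if $d\ge N$. In particular, it embeds in $\mathbb R^{n+1}$ if and only if $n\le6$. Moreover, $\exp_n\mathbb R$ has a bi-Lipschitz embedding in $\mathbb R^N$.*

**Theorem B.** *The space $\exp_nS^1$ embeds topologically in $S^d$ if and only if $d\ge N'$. It has a bi-Lipschitz embedding in $S^{N'}$.*

We prove two strengthenings of the lower bound in Theorem A.

**Theorem C.** *The first nonzero reduced integral homology group of the deleted product $\{(A,B)\in(\exp_n\mathbb R)^2:A\ne B\}$ lies in degree $N-1$.*

**Theorem D.** *If $X$ is a compact connected metric space with more than one point, then $\exp_nX$ does not embed in $\mathbb R^{N-1}$.*

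### Method

Mostovoy [Mo] computes homology of $\exp_nS^d$ by filtering by cardinality. The layers are configuration spaces, whose contributions are found by duality. The space of all finite subsets is contractible, so these contributions must cancel, except where the filtration is cut off.

In §3 we apply this idea to *pairs of distinct subsets*, filtered by both cardinalities. The cancellation produces the number $N$ and proves the lower bound in Theorem A.

In §4 we construct the embeddings. Over each cardinality stratum we place a discrete configuration space of points on a path. The result is a simplicial complex that is easy to embed, and a theorem of Cohen lets us shrink the fibres inside the ambient sphere.

In §5 we construct explicit spheres of van Kampen–Flores type. They prove Theorem D, which gives a second proof of the lower bound in Theorem A. They also give the extra dimension needed for the circle when $n\equiv 2\pmod 3$.

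## 2. Polyhedral structures

We use standard piecewise linear (PL) topology [RS]. Write $S^1=\mathbb R/\mathbb Z$ and $\Delta^\ell=\{0\le x_1\le\dots\le x_\ell\le1\}$. For $n\ge2$ let
$$D_n=\{A\in\exp_nI:\ 0,1\in A\}.$$
This is a finite $\Delta$-complex. Its characteristic maps are
$$\Delta^\ell\to D_n,\qquad x\mapsto\{0,x_1,\dots,x_\ell,1\}\qquad(0\le\ell\le n-2).$$
Likewise, $\exp_nS^1$ is a finite $\Delta$-complex with characteristic maps
$$x\mapsto\{x_1,\dots,x_\ell\}\quad(1\le\ell\le n),\qquad x\mapsto\{0,x_1,\dots,x_\ell\}\quad(0\le\ell\le n-1).$$
So both spaces are compact polyhedra, and these maps are PL.

A finite set $A\subset\mathbb R$ is determined by its minimum, its diameter and, if $|A|>1$, its normalization
$$\bar A=(A-\min A)/\operatorname{diam}A\in D_n.$$
This identifies $\exp_n\mathbb R$ with the product of $\mathbb R$ and the open cone on $D_n$ [Sc, Ko], and makes it a locally compact polyhedron.

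Let $P_n=\{x\in\mathbb R^n:x_1\le\dots\le x_n\}$. The coordinate $x_1$ and the gaps $x_{i+1}-x_i$ identify $P_n$ with $\mathbb R\times[0,\infty)^{n-1}$. The map
$$\pi:(P_n,\partial P_n)\to(\exp_n\mathbb R,\exp_{n-1}\mathbb R),\qquad \pi(x)=\{x_1,\dots,x_n\},$$
is a proper PL relative homeomorphism.

Each of $\exp_nI$ and $\exp_n\mathbb R$ embeds in the other, so they embed in the same Euclidean spaces.

## 3. Cancellation in the deleted product

Put
$$U_{p,q}=\{(A,B)\in\exp_p\mathbb R\times\exp_q\mathbb R:\ A\ne B\}.$$
These spaces are polyhedra, and the inclusions among them are inclusions of closed subpolyhedra. Hence excision and Mayer–Vietoris sequences apply to their unions. Coefficients are integers unless stated otherwise.

**Lemma 1.** *The inclusion $U_{p,q}\to U_{p+q,q}$ is null-homotopic.*

*Proof.* For $t\in[0,1]$, send $(A,B)$ to
$$\Big((1-t)A\ \cup\ \{(1-t)\max A+jt:1\le j\le q\},\ \ (1-t)B\Big).$$
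At $t=0$ this is the inclusion, and at $t=1$ it is constant. For $t>0$ the first set has more than $q$ points, so it differs from the second. ∎

For $a,b\ge0$, let $\Sigma_{a,b}$ be the simplicial complex on $\{1,\dots,a\}\times\{1,\dots,b\}$ whose simplices are the sets
$$\{(i_1,j_1),\dots,(i_r,j_r)\}\quad\text{with}\quad i_1<\dots<i_r,\quad j_1<\dots<j_r.$$

**Lemma 2.** *If $3(k+1)>a+b$, then $\tilde H^k(\Sigma_{a,b})=0$.*

*Proof.* We induct on $a+b$. If $ab=0$, the complex is empty and only $\tilde H^{-1}$ is nonzero.

Otherwise consider the closed star of $(1,1)$, which is contractible. The simplices outside it are exactly those whose first vertex is $(1,j)$ with $j\ge2$, or $(i,1)$ with $i\ge2$. The links of these vertices are copies of $\Sigma_{a-1,b-j}$ and $\Sigma_{a-i,b-1}$, and they lie in the star. The cochain complex relative to the star therefore splits according to the first vertex, giving
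$$\tilde H^k(\Sigma_{a,b})\cong\bigoplus_{j=2}^b\tilde H^{k-1}(\Sigma_{a-1,b-j})\ \oplus\ \bigoplus_{i=2}^a\tilde H^{k-1}(\Sigma_{a-i,b-1}).$$
In each summand the two indices add up to at most $a+b-3<3k$. So each summand vanishes by induction. ∎

**Lemma 3.** *If $p,q\ge2$ and $3i<2(p+q-2)$, then*
$$H_i(U_{p,q},\,U_{p-1,q}\cup U_{p,q-1})=0.$$

*Proof.* Let $P=P_p\times P_q$ and $Z=\{(x,y)\in P:\pi(x)=\pi(y)\}$. By excision and Poincaré–Lefschetz duality, the group in question is
$$H_i(P\setminus Z,\ \partial P\setminus Z)\cong H_c^{p+q-i}(P\setminus Z).$$
Since $P$ is homeomorphic to a closed half-space, $H_c^*(P)=0$. The group is therefore isomorphic to $H_c^{p+q-i-1}(Z)$.

A pair $(x,y)$ lies in $Z$ exactly when $x_1=y_1$ and $x,y$ have the same sequence $g_1,\dots,g_r$ of nonzero gaps. Let these gaps occur in positions $i_1<\dots<i_r$ of $x$ and $j_1<\dots<j_r$ of $y$. Giving the vertex $(i_\nu,j_\nu)$ the weight $g_\nu$ defines a point of the open cone on $\Sigma_{p-1,q-1}$. This identifies $Z$ with the product of $\mathbb R$ and that cone. Hence
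$$H_c^{p+q-i-1}(Z)\cong\tilde H^{p+q-i-3}(\Sigma_{p-1,q-1}).$$
By Lemma 2 this vanishes when $3(p+q-i-2)>p+q-2$, which is our hypothesis. ∎

**Proposition 4.** *We have $\tilde H_j(U_{n,n})=0$ for $j\le N-2$.*

*Proof.* For $r>n$ let $W_r=U_{r,n}\cup U_{n,r}$. The two pieces intersect in $U_{n,n}$.

By Lemma 1 and symmetry, the reduced homology of each of $U_{r,n}$, $U_{n,r}$ and $U_{r,r}$ has direct limit zero as $r\to\infty$. The Mayer–Vietoris sequence and the sequence of a pair give
$$\tilde H_j(U_{n,n})\cong\varinjlim_r\tilde H_{j+1}(W_r)\cong\varinjlim_rH_{j+2}(U_{r,r},W_r).$$

We obtain $U_{r,r}$ from $W_r$ by adjoining the spaces $U_{p,q}$ with $n<p,q\le r$, one at a time, in order of increasing $p+q$. Each meets the preceding union in $U_{p-1,q}\cup U_{p,q-1}$. Since $p+q-2\ge2n$, Lemma 3 gives $H_i(U_{r,r},W_r)=0$ whenever $3i<4n$, that is, whenever $i\le N$. ∎

We combine this with the standard homological Borsuk–Ulam argument.

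**Lemma 5.** *If $\tilde H_j(U_{n,n})=0$ for all $j\le d-1$, then $\exp_n\mathbb R$ does not embed in $\mathbb R^d$.*

*Proof.* We may assume $d\ge1$. Interchanging $A$ and $B$ is a free involution on $U_{n,n}$. Let $w\in H^1(U_{n,n}/\mathbb Z_2;\mathbb F_2)$ be the class of the resulting double cover. The hypothesis and the Gysin sequence give $w^d\ne0$.

An embedding $\varphi$ in $\mathbb R^d$ would give the equivariant map
$$U_{n,n}\to S^{d-1},\qquad (A,B)\mapsto\frac{\varphi(A)-\varphi(B)}{\|\varphi(A)-\varphi(B)\|}.$$
Then $w$ would be pulled back from $\mathbb RP^{d-1}$, so $w^d=0$. ∎

Proposition 4 and Lemma 5, with $d=N-1$, prove the lower bound in Theorem A.

## 4. The embeddings

### 4.1. Shrinking collapsible fibres

Call a PL map between compact polyhedra *collapsible* if every point inverse is nonempty and collapsible.

**Cohen's theorem** [Co]. *If there is a collapsible PL map from a closed PL manifold onto a polyhedron, then that polyhedron is PL homeomorphic to the manifold.*

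The following consequence appears in Melikhov [Me]. We include a proof.

**Lemma 6.** *Let $f:Y\to Y'$ be a collapsible PL map. If $Y$ has a PL embedding in $S^d$, then so does $Y'$.*

*Proof.* Triangulate $S^d$ and $Y'$ so that $Y$ is a full subcomplex of $S^d$ and $f$ is simplicial. Star each simplex $\tau$ not in $Y$ at an interior point $\hat\tau$, in order of decreasing dimension. The resulting simplices not in $Y$ are the joins $\sigma*\hat\tau_0*\dots*\hat\tau_j$. Here $\sigma<\tau_0<\dots<\tau_j$, the simplex $\sigma$ lies in $Y$ or is empty, and no $\tau_i$ lies in $Y$.

Define a map on vertices by using $f$ on $Y$ and keeping all other vertices distinct. Let $L$ be the simplicial complex formed by the images of the simplices, and let $F:S^d\to L$ be the resulting simplicial surjection. Then $Y'\subset L$, and $F^{-1}(z)=f^{-1}(z)$ for $z\in Y'$.

Any other point of $L$ has the form $z=(1-t)a+tb$, where $0<t\le1$, $a\in Y'$, and $b$ is interior to some $\hat\tau_0*\dots*\hat\tau_j$. If $t=1$, its preimage is a point. Otherwise
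$$F^{-1}(z)=\{(1-t)a'+tb:\ a'\in\tau_0\cap Y,\ f(a')=a\}.$$
By fullness, $\tau_0\cap Y$ is a single simplex, and $f$ is affine on it. So this preimage is a nonempty convex polytope.

Thus $F$ is collapsible, and Cohen's theorem gives $L\cong S^d$. ∎

### 4.2. Two simplicial complexes

- For $n\ge2$ and $M=2n-3$, let $K$ be the complex of subsets of $\{1,\dots,M\}$ containing no three consecutive elements.
- For $n\ge1$ and $M=2n+1$, let $K^\circ$ be the complex of subsets of $\{1,\dots,M\}$ containing no three cyclically consecutive elements.

We regard a point of either complex as a vector $y\in\mathbb R^M_{\ge0}$ with $\sum y_i=1$ whose support is a simplex.

**Lemma 7.** *There are PL embeddings $K\to S^{N-2}$ and $K^\circ\to S^{N'}$.*

*Proof.* Suppose that $T\subset\mathbb R^M$ is a linear subspace of codimension $d$ with the following property: every nonzero vector of $T$ has three consecutive entries that are all positive or all negative. For $K^\circ$, read "consecutive" cyclically.

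Then the projection $\mathbb R^M\to\mathbb R^M/T\cong\mathbb R^d$ is injective on the cone over the complex. Indeed, if $y,y'\ge0$ and $0\ne y-y'\in T$, then the support of $y$ or of $y'$ contains three consecutive elements. Taking links of the origin gives a PL embedding of the complex in $S^{d-1}$.

For $K$, let $T$ be spanned by the indicator vectors of the disjoint triples $\{1,2,3\},\{4,5,6\},\dots$ contained in $\{1,\dots,M\}$. It has the required property, and
$$d=2n-3-\lfloor(2n-3)/3\rfloor=N-1 .$$

For $K^\circ$, put $k=\lfloor n/3\rfloor$. Let $T$ consist of the vectors $(\tau(1),\dots,\tau(M))$, where $\tau$ is a real trigonometric polynomial of period $M$ and degree at most $k$. A nonzero $\tau$ has at most $2k$ zeros per period, so $\dim T=2k+1$. Since $M>6k$, a nonzero $\tau$ has no zero on some open interval of length greater than $3$. This interval contains three consecutive integers, so $T$ has the required property. Here $d=2n-2k=N'+1$. ∎

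### 4.3. Discrete configuration spaces

For integers $\ell\ge1$ and $a\le b$, let
$$Q_\ell[a,b]=\{t\in[a,b]^\ell:\ \lceil t_j\rceil+2\le\lfloor t_{j+1}\rfloor\ \text{ for }1\le j<\ell\}.$$
This is a subcomplex of the unit cubical lattice in $\mathbb R^\ell$. It is a variant of Abrams's discretized configuration space [Ab].

**Lemma 8.** *If $b-a\ge2\ell-2$, then $Q_\ell[a,b+1]$ collapses to $Q_\ell[a,b]$, and $Q_\ell[a,b]$ is collapsible.*

*Proof.* Each cube has a *top vertex*, where all coordinates are largest. For a vertex $t$ of $Q_\ell[a,b+1]$, call $j$ *movable* if $t-e_j$ is also a vertex. By the defining inequalities, the cubes with top vertex $t$ correspond exactly to the sets of movable indices. They are therefore the faces containing $t$ of a single cube $C_t$.

The cubes not in $Q_\ell[a,b]$ are those whose top vertex has $t_\ell=b+1$. Such a vertex has a movable index. Otherwise it would be $(a,a+2,\dots,a+2\ell-2)$, whose last coordinate is at most $b$. So $\dim C_t>0$.

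Treat these vertices in order of decreasing coordinate sum, each time deleting all cubes with that top vertex. When we reach $t$, every remaining cube containing $t$ has $t$ as its top vertex. So the deletion is the collapse of $C_t$ onto the union of its faces not containing $t$. This proves the first assertion.

The second follows by induction on $b$, since $Q_\ell[a,a+2\ell-2]$ is a point. ∎

A *run* of $y\in\mathbb R^M_{\ge0}$ is a maximal interval in its support. The *mass* of a run is the sum of its entries. Let $\gamma:[1,M]\to\mathbb R^M$ be the path with $\gamma(i)=e_i$ that is affine between consecutive integers. The support of $\gamma(t)$ is $\{\lfloor t\rfloor,\lceil t\rceil\}$. This gives the following description.

> **(∗)** Fix $g_1,\dots,g_\ell>0$ and $[a,b]\subset[1,M]$. The map $t\mapsto\sum_j g_j\gamma(t_j)$ is a PL homeomorphism from $Q_\ell[a,b]$ onto the set of nonnegative vectors supported in $[a,b]$ whose runs have length at most two and have masses $g_1,\dots,g_\ell$, in that order.

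### 4.4. The maps to finite subset spaces

Write $u_i(y)=y_1+\dots+y_i$, and define
$$f:K\to D_n,\qquad f(y)=\{0,1\}\cup\{u_i(y):y_i=0\},$$
$$f^\circ:K^\circ\to\exp_nS^1,\qquad f^\circ(y)=\{u_i(y)\bmod 1:\ y_i=0\}.$$

The gaps of $f(y)$ are the masses of the runs of $y$, and there are at most $\lceil M/2\rceil=n-1$ runs. The gaps of $f^\circ(y)$ are the masses of the cyclic runs, and there are at most $\lfloor M/2\rfloor=n$ of those. So the maps take values in the stated spaces.

**Proposition 9.** *The maps $f$ and $f^\circ$ are PL and collapsible.*

*Proof.* Let $y$ lie in a closed simplex $\sigma$. We claim that the condition "$y_i=0$" in the definitions may be replaced by "$i\notin\sigma$".

Suppose that $i\in\sigma$ and $y_i=0$. One of $i-1$ and $i+1$ is not in $\sigma$. In the first case $u_i=u_{i-1}$, and in the second $u_i=u_{i+1}$. For $K$, the indices $0$ and $M+1$ count as outside $\sigma$, with $u_0=0$ and $u_{M+1}=1$. For $K^\circ$, indices are read modulo $M$ and values modulo $1$. This proves the claim.

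The values $u_i(y)$ agree along each block of consecutive indices outside $\sigma$ (cyclically and modulo $1$ for $K^\circ$). Choosing one index per block exhibits the restriction to $\sigma$ as an affine map followed by a characteristic map from §2. Hence both maps are continuous and PL.

It remains to identify the fibres.

*Fibres of $f$.* Let $A\in D_n$ have $\ell\le n-1$ gaps. By (∗), $f^{-1}(A)\cong Q_\ell[1,2n-3]$. This is collapsible by Lemma 8.

*Fibres of $f^\circ$.* Let $|A|=\ell\le n$. Note that $0\in f^\circ(y)$ if and only if $y_1=0$ or $y_M=0$.

Suppose first that $0\notin A$, and write $A=\{a_1<\dots<a_\ell\}\subset(0,1)$. A point of the fibre has $y_1,y_M>0$. This forces $y_2=y_{M-1}=0$, $y_1=a_1$ and $y_M=1-a_\ell$. The remaining runs lie in $[3,M-2]$ and have masses $a_{j+1}-a_j$. So the fibre is a point if $\ell=1$, and is $Q_{\ell-1}[3,2n-1]$ otherwise. It is collapsible by Lemma 8.

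Suppose now that $0\in A$. Cut the circle at $0$ and list the $\ell$ gaps of $A$ in order. By (∗), the fibre is
$$Q_\ell[1,2n]\ \cup\ Q_\ell[2,2n+1].$$
The two pieces intersect in $Q_\ell[2,2n]$. By Lemma 8, the second piece collapses to this intersection and the first piece is collapsible. So the union is collapsible. ∎

### 4.5. Conclusion of the construction

The case $n=1$ of Theorem A is trivial, so let $n\ge2$. Lemmas 6 and 7 and Proposition 9 give a PL embedding $h:D_n\to\partial[-1,1]^{N-1}$. Define $G:\exp_n\mathbb R\to\mathbb R^N$ by
$$G(A)=\big(\min A,\ \operatorname{diam}A\cdot h(\bar A)\big),\qquad G(\{a\})=(a,0).$$
This map is injective. The composite $G\circ\pi$ is continuous, and linear on each cone of a finite subdivision of $P_n$.

Consider the two functions
$$d_H(\pi x,\pi y)\qquad\text{and}\qquad\|G(\pi x)-G(\pi y)\|_\infty$$
on $P_n\times P_n$. They are nonnegative and have the same zero set. Both are linear on each cone of some finite subdivision into simplicial cones. Comparing their values on the finitely many generators of these cones shows that each function is at most a constant multiple of the other.

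So $G$ is a bi-Lipschitz embedding, and **Theorem A is proved.**

Since $\exp_n\mathbb R$ embeds in $\mathbb R^N$, Lemma 5 and Proposition 4 force $\tilde H_{N-1}(U_{n,n})\ne0$. **This proves Theorem C.**

Lemmas 6 and 7 and Proposition 9 also give a PL embedding of $\exp_nS^1$ in $\partial[-1,1]^{N'+1}$. It is bi-Lipschitz by the same comparison, now made at the vertices of a suitable triangulation of $\Delta^n\times\Delta^n$. The boundary of a cube is bi-Lipschitz equivalent to a round sphere. This proves the existence statement in Theorem B.

For example, when $n=3$ the complex $K^\circ$ is the boundary of the cyclic $4$-polytope with seven vertices. Proposition 9 and Cohen's theorem then recover Bott's theorem.

## 5. Explicit spheres in the deleted product

The following construction adapts the deleted-join proof of the van Kampen–Flores theorem; see [Ma, Chapter 5].

Put $m=\lfloor(n-1)/3\rfloor$ and $s=n-m$. Then $s\ge2m+1$ and $N=s+2m$. Let $V\subset\mathbb R^s$ be the set of vectors with at most $m$ positive and at most $m$ negative coordinates, and let
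$$E=\{z=(x,y)\in\mathbb R^s\times V:\ \|z\|_\infty=1\}.$$

For $J\subset\{1,\dots,s\}$ with $|J|=2m+1$, define $V_J\subset V$ and $E_J\subset E$ by requiring $y$ to be supported in $J$. Then $V_J$ is the set of vectors in $\mathbb R^J$ with median zero. Its projection to $\mathbb R^J/\mathbb R(1,\dots,1)$ is an odd, positively homogeneous homeomorphism. So $E_J$, with the involution $z\mapsto-z$, is equivariantly homeomorphic to the antipodal sphere $S^{N-1}$.

Let $\alpha_1,\dots,\alpha_s:[-1,1]\to Y$ be paths in a metric space, and let $\delta>0$. Suppose that the images of the paths are pairwise at least $\delta$ apart, and that the two endpoints of each path are at least $2\delta$ apart. Writing $y_j^+=\max(y_j,0)$, set
$$A(x,y)=\bigcup_{j=1}^s\Big\{\alpha_j\big((1-y_j^+)x_j-y_j^+\big),\ \ \alpha_j\big((1-y_j^+)x_j+y_j^+\big)\Big\}.$$
This set has at most $s+m=n$ points, so we obtain a continuous map $A:E\to\exp_nY$.

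**Lemma 10.** *For all $z\in E$ we have $d_H(A(z),A(-z))\ge\delta$.*

*Proof.* Choose $j$ with $|x_j|=1$ or $|y_j|=1$. Replacing $z$ by $-z$ if necessary, assume $y_j\ge0$. Then the only point of $A(-z)$ on the path $\alpha_j$ is $\alpha_j(-x_j)$.

If $y_j=1$, then $A(z)$ contains both endpoints of $\alpha_j$. If $|x_j|=1$, then $A(z)$ contains $\alpha_j(x_j)$. In either case $A(z)$ has a point on $\alpha_j$ at distance at least $\delta$ from $\alpha_j(-x_j)$. That point is also at distance at least $\delta$ from all the other paths. ∎

### Proof of Theorem D

Regard $X$ as a subset of the Hilbert cube $\mathcal H\subset\ell^2$. Every nonempty open subset of $X$ contains a nondegenerate subcontinuum. So we can choose pairwise disjoint subcontinua $X_1,\dots,X_s$ and distinct points $p_j,q_j\in X_j$. Choose $\delta>0$ so that the $X_j$ are pairwise at least $2\delta$ apart and $\|p_j-q_j\|\ge2\delta$ for all $j$.

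Suppose that $\varphi:\exp_nX\to\mathbb R^{N-1}$ is an embedding. Extend it continuously to $\exp_n\mathcal H$ by Tietze's theorem. By compactness, there is $\varepsilon\in(0,\delta/2)$ such that $\varphi(B)\ne\varphi(B')$ whenever $B$ and $B'$ lie in the $\varepsilon$-neighbourhood of $X$ and $d_H(B,B')\ge\delta$.

The open $\varepsilon$-neighbourhood of $X_j$ in $\mathcal H$ is connected, hence path connected. Choose a path $\alpha_j$ from $p_j$ to $q_j$ inside it. By Lemma 10, the map $\varphi\circ A:E_J\to\mathbb R^{N-1}$ identifies no pair of antipodal points. This contradicts the Borsuk–Ulam theorem. ∎

### Proof of the lower bound in Theorem B

The space $\exp_nS^1$ contains a copy of $\exp_nI$ as a proper subset. An embedding in $S^d$ therefore gives an embedding of $\exp_nI$ in $\mathbb R^d$, so $d\ge N$.

It remains to exclude $d=N$ when $n=3m+2$. In this case $s=2m+2$. An embedding in $S^N$ cannot be onto: for $n\ge5$ the space has dimension $n<N$, and for $n=2$ it is a Möbius band. So suppose that $\varphi:\exp_nS^1\to\mathbb R^N$ is an embedding.

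Take $\alpha_j(t)=j/s+t/(4s)\bmod1$, and define the odd map
$$\Gamma:E\to S^{N-1},\qquad\Gamma(z)=\frac{\varphi(A(z))-\varphi(A(-z))}{\|\varphi(A(z))-\varphi(A(-z))\|}.$$

Write $V_i$ and $E_i$ for $V_J$ and $E_J$ with $J=\{1,\dots,s\}\setminus\{i\}$. Orient $V_i$ as the boundary of
$$C_i=\{y\in\mathbb R^J:\operatorname{median}(y)\le0\},$$
where $\mathbb R^J$ is oriented by the order of its coordinates. Orient $E_i$ as the boundary of the unit ball in $\mathbb R^s\times V_i$.

Let $d_i$ be the degree of $\Gamma|_{E_i}$. An odd map between spheres of the same dimension has odd degree, so $d_i\ne0$. We derive two relations among these degrees.

*First relation.* Let $O$ be an orthant of $V$ of dimension $2m$, oriented by the order of its coordinates. Exactly two coordinates $i<j$ vanish identically on $O$. So $O$ is a top cell of $V_i$ and of $V_j$, and of no other $V_k$.

Along the interior of $O$, the outward normal of $C_i$ is $e_j$, which is the $(j-1)$st coordinate direction of the space containing $C_i$. The outward normal of $C_j$ is $e_i$, the $i$th coordinate direction. Thus $O$ has coefficient $(-1)^{j-2}$ in $[V_i]$ and coefficient $(-1)^{i-1}$ in $[V_j]$. These contributions cancel in $\sum_k(-1)^k[V_k]$. Hence $\sum_k(-1)^k[E_k]=0$ as a chain in $E$, and
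$$\sum_{k=1}^s(-1)^kd_k=0.\tag{1}$$

*Second relation.* Let $\rho:E\to E$ shift the coordinates of both $x$ and $y$ cyclically forward by one place. Then $A(\rho z)=A(z)+1/s$. Rotating the circle continuously through $1/s$ gives a homotopy $\Gamma\simeq\Gamma\circ\rho$.

For $i<s$, the shift carries $C_i$ to $C_{i+1}$ by a cyclic permutation of $2m+1$ coordinates, which preserves orientation. On the $x$-coordinates it is a cyclic permutation of $2m+2$ coordinates, which reverses orientation. So $\rho_*[E_i]=-[E_{i+1}]$, and
$$d_{i+1}=-d_i.\tag{2}$$

Relations (1) and (2) give $s\,d_1=0$, contradicting $d_1\neq0$. This completes the proof of Theorem B. ∎
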